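\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Sharp fractional Sobolev--Poincar\'e inequalities in metric measure spaces: the full range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(X,d,\mu)$ be a doubling metric measure space with relative lower mass bound exponent $Q$, supporting a $(1,p)$-Poincar\'e inequality, $1\le p<\infty$. For $0<s<\infty$, $0<\theta<1$, $\theta p<Q$ and $q=Qp/(Q-\theta p)$, we prove on every ball $B$ of radius $r$ that
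\[
\left(\fint_B|u-u_B|^q\,d\mu\right)^{1/q}\le Cq^{1-1/p}(1-\theta)^\gamma r^\theta\left(\fint_{\tau B}(D^\theta_su)^p\,d\mu\right)^{1/p},
\]
where $D^\theta_su$ is the fractional difference gradient with inner exponent $s$. Here $\gamma=1/s$, except that $\gamma=1$ when $s<1=p$. The exponent $\gamma$ is optimal in every space, the power of $q$ is optimal in $\R^n$, and the Poincar\'e hypothesis is necessary. The case $p=s=1$ is a theorem of Kline, Lahti, Li and Zhou.

The inequality follows from a rearrangement estimate on John domains, which also gives Lorentz, Trudinger and $L^\infty$ bounds. For $s\ge1$, we extend this estimate to arbitrary kernels built from ball averages and to all $p$-admissible weights.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $1\le p<\infty$, $0<\theta<1$, $\theta p<n$ and $q=np/(n-\theta p)$. By the work of Bourgain, Brezis and Mironescu \cite{BBM} and of Maz'ya and Shaposhnikova \cite{MS}, functions on the unit cube $I\subset\R^n$ satisfy
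\begin{equation}\label{eq:BBM}
\|u-u_I\|_{L^q(I)}^p\le C(n,p)\frac{1-\theta}{(n-\theta p)^{p-1}}\int_I\int_I\frac{|u(x)-u(y)|^p}{|x-y|^{n+\theta p}}\,dy\,dx .
\end{equation}
The factor $1-\theta$ makes \eqref{eq:BBM} strong enough to yield the first-order Poincar\'e inequality as $\theta\to1$. Lorentz refinements are given in \cite{KMX,KL}, and versions for more general kernels in \cite{Po,DLTYY}. Weighted forms appear in \cite{MPW,HLYY,LW}. In particular, Lorist and Wagenaar \cite{LW} treat Muckenhoupt weights on cubes and Triebel--Lizorkin seminorms, whose inner exponent $s\ge1$ may differ from $p$. For $p=s=1$, Huang, Lahti, Li and Wang \cite{HLLW} obtain the factor $1-\theta$ on Euclidean John domains.

In doubling metric measure spaces, fractional Sobolev--Poincar\'e inequalities without this factor hold in great generality \cite{CDM,DLV}. Kline, Lahti, Li and Zhou \cite[Theorem~1.1]{KLLZ} proved the analog of \eqref{eq:BBM} for $p=1$ in complete doubling spaces with a $(1,1)$-Poincar\'e inequality, and they showed that this hypothesis is necessary. Their argument is isoperimetric and passes through level sets, which ties it to $p=1$. Nonlocal Poincar\'e inequalities of a different kind, for nonconvex functionals and with an additive error term, have recently been proved in metric spaces in \cite{DHYYZ}.

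In this paper we find the sharp form of \eqref{eq:BBM} in metric spaces for every outer exponent $1\le p<\infty$ and every inner exponent $0<s<\infty$. For $U\subset X$, set
\begin{equation}\label{eq:D}
D^\theta_su(x;U):=\left(\int_{U\setminus\{x\}}\frac{|u(x)-u(y)|^s}{d(x,y)^{\theta s}\mu(B(x,d(x,y)))}\,d\mu(y)\right)^{1/s},
\end{equation}
and let
\[
\gamma=\gamma(p,s):=\begin{cases}1&\text{if }p=1\text{ and }s<1,\\ 1/s&\text{otherwise.}\end{cases}
\]
Throughout, $Q>1$ is any exponent for which the relative lower mass bound \eqref{eq:Q} holds. The structural constants of $X$ are $Q$, the constant in \eqref{eq:Q}, and the doubling and Poincar\'e constants.

\begin{theorem}\label{thm:ball}
Let $1\le p<\infty$ and $0<s<\infty$, and let $(X,d,\mu)$ be a doubling metric measure space supporting a $(1,p)$-Poincar\'e inequality. There exist $C,\tau\ge1$, depending only on $p$, $s$ and the structural constants, with the following property. If $0<\theta<1$, $\theta p<Q$ and $q=Qp/(Q-\theta p)$, then for every ball $B$ of radius $r$ and every $u\in L^1(\tau B)$,
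\[
\left(\fint_B|u-u_B|^q\,d\mu\right)^{1/q}\le Cq^{1-1/p}(1-\theta)^\gamma r^\theta\left(\fint_{\tau B}D^\theta_su(x;\tau B)^p\,d\mu(x)\right)^{1/p}.
\]
If $X$ is geodesic, one can take $\tau=1$.
\end{theorem}

For $s=p$ this is \eqref{eq:BBM} with $Q$ in place of $n$, and for $s=p=1$ it is \cite[Theorem~1.1]{KLLZ}. When $p>1$, only a $(1,p)$-Poincar\'e inequality is required. As far as we know, the range $s<1$, where the exponent $\gamma$ jumps at $p=1$, is new even in $\R^n$.

Theorem~\ref{thm:ball} is a consequence of a stronger result. It holds on John domains, uses only differences at Whitney scales, and puts no restriction on $\theta p$. The $(c,R)$-John domains, the boundary distance $\delta$, the rearrangement $f^*$ and the normalized norms are defined in Section~\ref{sec:prelim}. We write
\[
\Delta_jf:=f^*(2^{-j-1})-f^*(2^{-j}),\qquad j=0,1,2,\dots
\]

\begin{theorem}\label{thm:John}
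Let $p$, $s$ and $X$ be as in Theorem~\ref{thm:ball}. Let $\Om\subset X$ be a $(c,R)$-John domain, $0<\kappa\le1$ and $0<\theta<1$. Let $u$ be a Borel function on $\Om$ such that
\[
K:=(1-\theta)^\gamma R^\theta\left(\fint_\Om D^\theta_su\big(x;B(x,\kappa\delta(x))\big)^p\,d\mu(x)\right)^{1/p}<\infty .
\]
Then $u\in L^p(\Om)$, and $f:=u-u_\Om$ satisfies
\begin{equation}\label{eq:osc}
\sum_{j=0}^\infty2^{-j(1-\theta p/Q)}(\Delta_jf)^p\le CK^p .
\end{equation}
Consequently,
\begin{enumerate}
\item[(i)] if $\theta p<Q$ and $q=Qp/(Q-\theta p)$, then $\|f\|_{q}\le Cq^{1-1/p}K$ and $\|f\|_{q,p}\le CqK$;
\item[(ii)] if $\theta p=Q$ and $K>0$, then $\fint_\Om\exp\big((|f|/(CK))^{p/(p-1)}\big)\,d\mu\le2$;
\item[(iii)] if $\theta p>Q$, then $\|f\|_\infty\le C(\theta p-Q)^{1/p-1}K$.
\end{enumerate}
Here $C$ depends only on $p,s,c,\kappa$ and the structural constants.
\end{theorem}

Neither the Poincar\'e hypothesis nor the exponent $\gamma$ can be improved. The following converse was proved for $p=s=1$ in \cite{KLLZ}.

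\begin{theorem}\label{thm:converse}
Let $1\le p<\infty$ and $0<s<\infty$, and let $(X,d,\mu)$ be doubling. Suppose that there are $A>0$, $\tau\ge1$ and a sequence $\theta_i\to1^-$ such that
\begin{equation}\label{eq:hyp}
\fint_B|u-u_B|\,d\mu\le A(1-\theta_i)^\gamma r^{\theta_i}\left(\fint_{\tau B}D^{\theta_i}_su(x;\tau B)^p\,d\mu(x)\right)^{1/p}
\end{equation}
for all $i$, all balls $B$ of radius $r$, and all bounded Borel functions $u$. Then $X$ supports a $(1,p)$-Poincar\'e inequality. Moreover, if $X$ has at least two points, then \eqref{eq:hyp} cannot hold with $A$ replaced by numbers $A_i\to0$.
\end{theorem}

Since $Q$ may always be increased beyond $p$, Theorems~\ref{thm:ball} and~\ref{thm:converse} show that, for each $s$, condition \eqref{eq:hyp} characterizes the $(1,p)$-Poincar\'e inequality. Both powers of $q$ in Theorem~\ref{thm:John}(i) are optimal by Proposition~\ref{prop:sharp}. For $p<1$, no factor tending to zero is possible, even on an interval (Remark~\ref{rem:p<1}).

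When $s\ge1$, the inner integral may be taken with respect to an unrelated measure, and the power kernel may be replaced by a general one.

\begin{theorem}\label{thm:kernel}
Let $1\le p,s<\infty$, let $(X,d,\mu)$ be as in Theorem~\ref{thm:ball}, and let $\nu$ be any doubling measure on $X$.
\begin{enumerate}
\item[(a)] Theorems~\ref{thm:ball} and~\ref{thm:John} remain true if both occurrences of $\mu$ in \eqref{eq:D} are replaced by $\nu$.
\item[(b)] Let $a_k\ge0$ for $k\in\Z$, and let $u$ be a Borel function that is $\nu$-integrable on balls. Set
\[
G(x)^s:=\sum_{k\in\Z}a_k\fint_{B(x,2^k)}|u(x)-u(y)|^s\,d\nu(y),\qquad
\Psi(\rho)^s:=\sum_{k\in\Z}a_k\min\{1,2^k/\rho\}^s,
\]
and assume that $0<\Psi(1)<\infty$. If $\Om$ is a $(c,R)$-John domain with center $x_0$, then
\[
\sum_{j=0}^\infty2^{-j}\big(\Psi(2^{-j/Q}R)\,\Delta_j(u-u_\Om)\big)^p\le C\fint_{B(x_0,\tau R)}G^p\,d\mu
\]
whenever the right-hand side is finite.
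\end{enumerate}
The constants may now also depend on the doubling constant of $\nu$. They do not depend on $(a_k)$.
\end{theorem}

In $\R^n$, take $\nu$ to be Lebesgue measure and $d\mu=w\,dx$. Part (a) then gives the one-weight inequality at the critical exponent for every $p$-admissible weight $w$, that is, whenever $w\,dx$ is doubling and supports a $(1,p)$-Poincar\'e inequality. No Muckenhoupt condition is needed. We do not address the two-weight bounds of \cite{LW}, or the boxing inequalities of \cite{KLLZ,HLLW}. Part (b) also yields the Maz'ya--Shaposhnikova factor $(\theta(1-\theta))^{1/s}$ in unbounded spaces, see Remark~\ref{rem:MS}.

The proofs start by averaging mollifications of $u$ over about $1/(1-\theta)$ consecutive dyadic scales. For $s\ge1$ and each scale $\rho$, this produces a Lipschitz function $v_\rho$ satisfying, at every point,
\begin{equation}\label{eq:idea}
|u-v_\rho|+\rho\Lip v_\rho\le C\rho^\theta(1-\theta)^{1/s}D^\theta_su .
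\end{equation}
This is a pointwise form of the $K$-functional estimates behind the interpolation approach to \eqref{eq:BBM} in \cite{Mi,KMX,DLTYY}; see \cite{GKS} for $K$-functionals in metric spaces. For $p>1$, the Keith--Zhong theorem turns \eqref{eq:idea} into a fractional gradient in the sense of Haj\l asz \cite{Ha}, and an absorption argument reaches $s<1$. For $p=1$, we use that the functions $\rho^{1-\theta}|v_\rho|$ share one gradient bound, which passes to their maximum. This step is modeled on the smoothing property of fractional maximal functions \cite{KS,HT} and on Hedberg's choice of scale \cite{He}. For the use of oscillations of rearrangements as in \eqref{eq:osc}, see \cite{MM}.

Section~\ref{sec:prelim} contains the definitions and the known results that we use. In Section~\ref{sec:approx} we prove \eqref{eq:idea} and its local consequences. Theorems~\ref{thm:ball} and~\ref{thm:John} are proved in Section~\ref{sec:main}, the converse and the sharpness statements in Section~\ref{sec:converse}, and Theorem~\ref{thm:kernel} in Section~\ref{sec:kernel}.

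\section{Preliminaries}\label{sec:prelim}

\subsection{Doubling measures and rearrangements}

All measures and functions are Borel, and functions denoted by $u$ are real-valued. A measure $\mu$ is \emph{doubling} if $0<\mu(2B)\le C_\mu\mu(B)<\infty$ for all open balls $B$. There is then an exponent $Q>1$ such that
\begin{equation}\label{eq:Q}
\frac{\mu(B(y,r))}{\mu(B(x,R))}\ge C_Q^{-1}\left(\frac rR\right)^Q\qquad\text{for }0<r\le R,\ y\in B(x,R).
\end{equation}
We write $A\lesssim B$ for $A\le CB$. Constants never depend on $\theta$, on the functions involved, or on radii.

For $h\ge0$, extended by zero where it is not defined, and $1\le a<\infty$, we set
\[
M_ah(x):=h(x)+\sup_{t>0}\left(\fint_{B(x,t)}h^a\,d\mu\right)^{1/a}.
\]
By the maximal theorem, $M_a$ is bounded on $L^b(\mu)$ for $a<b\le\infty$.

For a function $f$ on a set $E$ with $0<\mu(E)<\infty$, we use the normalized rearrangement
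\[
f^*(t):=\inf\{\sigma\ge0:\mu(E\cap\{|f|>\sigma\})\le t\mu(E)\},\qquad0<t\le1.
\]
Thus $f^*(1)=0$, $(f+g)^*(t)\le f^*(t/2)+g^*(t/2)$, and
\begin{equation}\label{eq:levels}
\mu(E\cap\{|f|>f^*(t)\})\le t\mu(E)\le\mu(E\cap\{|f|\ge f^*(t)\}).
\end{equation}
We put $\|f\|_q:=(\fint_E|f|^q\,d\mu)^{1/q}$ and $\|f\|_{q,p}:=(\int_0^1f^*(t)^pt^{p/q-1}\,dt)^{1/p}$. For $q\ge1$, the quantity
\begin{equation}\label{eq:q1}
\|f\|_{q,1}=q\int_0^\infty\left(\frac{\mu(E\cap\{|f|>\sigma\})}{\mu(E)}\right)^{1/q}d\sigma
\end{equation}
is a norm, and it dominates $\|f\|_1$.

\subsection{Poincar\'e inequalities}\label{sec:PI}

For a Lipschitz function $v$, let $\Lip v(x):=\limsup_{y\to x}|v(y)-v(x)|/d(x,y)$, with value $0$ at isolated points. We say that $X$ supports a \emph{$(1,p)$-Poincar\'e inequality} if
\begin{equation}\label{eq:PI}
\fint_B|v-v_B|\,d\mu\le C_Pr\left(\fint_{\lambda B}(\Lip v)^p\,d\mu\right)^{1/p}
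\end{equation}
for all balls $B$ of radius $r$ and all Lipschitz functions $v$ on $X$. This follows from the usual formulation with upper gradients, and the two are equivalent in complete doubling spaces \cite[Theorem~8.4.2]{HKST}.

Equip the completion $\widehat X$ with the measure $E\mapsto\mu(E\cap X)$. Borel and Lipschitz functions extend to $\widehat X$, and neither their integrals nor the values of $\Lip v$ on $X$ change. Hence doubling, \eqref{eq:Q} and Poincar\'e inequalities for Lipschitz functions pass between $X$ and $\widehat X$, quantitatively. So if $\mu$ is doubling and \eqref{eq:PI} holds, we have the following facts, after enlarging $\lambda$. We always take $\lambda\ge2$.
\begin{enumerate}
\item[(P1)] The length metric $\tilde d$ of $\widehat X$ is geodesic, and $d\le\tilde d\le Ld$ for a structural constant $L$ \cite[Corollary~8.3.16]{HKST}.
\item[(P2)] If $p>1$, then $X$ supports a $(1,p_0)$-Poincar\'e inequality for some $1\le p_0<p$, quantitatively \cite{KZ}. By telescoping \cite[Theorem~3.2]{HK}, if $v$ is Lipschitz and $\Lip v\le h$ on $B(x,\lambda d(x,y))$, then
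\[
|v(x)-v(y)|\lesssim d(x,y)\big(M_{p_0}h(x)+M_{p_0}h(y)\big).
\]
\item[(P3)] If $p=1$, then \eqref{eq:PI} holds with $\|v-v_B\|_{Q/(Q-1)}$ on the left \cite[Theorem~4.21]{BB}.
\end{enumerate}
We also need the standard Lorentz refinement of (P3), obtained by Maz'ya's truncation method.

\begin{lemma}\label{lem:Lorentz}
Suppose that $\mu$ is doubling and that \eqref{eq:PI} holds with $p=1$. For a Lipschitz function $v$, rearranged on a ball $B$ of radius $r$,
\[
\int_0^1v^*(t)t^{-1/Q}\,dt\lesssim r\fint_{\lambda B}\Lip v\,d\mu+\fint_B|v|\,d\mu .
\]
\end{lemma}

\begin{proof}
Let $m$ be a median of $v$ on $B$, so that $|m|\le2\fint_B|v|\,d\mu$. Let $w$ be $(v-m)_+$ or $(m-v)_+$. For $k\in\Z$, the function $\min\{(w-2^k)_+,2^k\}$ vanishes on at least half of $B$, and it is locally constant outside $E_k:=\{2^k\le w\le2^{k+1}\}$. Therefore (P3) gives
\[
2^k\left(\frac{\mu(B\cap\{w\ge2^{k+1}\})}{\mu(B)}\right)^{1-1/Q}\lesssim r\fint_{\lambda B}\chi_{E_k}\Lip v\,d\mu .
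\]
Sum over $k$ and use \eqref{eq:q1} with $q=Q/(Q-1)$.
\end{proof}

\subsection{John domains}

Let $0<c\le1$ and $R>0$. An open set $\Om\subset X$ is a \emph{$(c,R)$-John domain} with center $x_0\in\Om$ if for each $x\in\Om$ there is a $1$-Lipschitz curve $\Gamma:[0,R]\to\Om$ such that
\[
\Gamma(0)=x,\qquad\Gamma(R)=x_0,\qquad B(\Gamma(t),ct)\subset\Om\quad\text{for }0<t\le R.
\]
The curve may arrive at $x_0$ early and remain there. Thus John domains in the usual sense are included, and a ball of radius $R$ in a geodesic space is a $(1,R)$-John domain. Note that $B(x_0,cR)\subset\Om\subset B(x_0,2R)$. We use the $1$-Lipschitz function
\[
\delta(x):=\min\{R,\dist(x,X\setminus\Om)\},
\]
which equals $R$ if $\Om=X$. The next lemma is the usual Whitney chain construction; part (c) is Bojarski's lemma \cite{Bo}.

\begin{lemma}\label{lem:Whitney}
Let $\mu$ be doubling, let $\Om$ be a $(c,R)$-John domain, and let $0<\eps\le1/100$ and $\Lambda:=1+2/(c\eps)$. There is a countable cover of $\Om$ by balls $B_i=B(z_i,r_i)$ with $r_i=\eps\delta(z_i)$, $x_0\in B_0$ and $r_0\ge\eps cR/2$, such that the following hold.
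\begin{enumerate}
\item[(a)] The balls $B(z_i,\delta(z_i)/2)$ have bounded overlap. If $B_i$ meets $B_j$, then $r_j\le2r_i$ and $B_j\subset5B_i$.
\item[(b)] For each $x\in\Om$ there are distinct balls $B_{i_0},\dots,B_{i_m}=B_0$ such that $x\in B_{i_0}$, consecutive balls meet, and $x\in\Lambda B_{i_l}$ for every $l$.
\item[(c)] For $1\le p<\infty$ and $b_i\ge0$, we have $\int_X(\sum_ib_i\chi_{\Lambda B_i})^p\,d\mu\lesssim\sum_ib_i^p\mu(B_i)$.
\end{enumerate}
The constants depend only on $C_\mu$, $c$, $\eps$ and $p$.
\end{lemma}

\begin{proof}
The $5$-covering lemma gives a cover for which the balls $\frac15B_i$ are disjoint. Part (a) and the bound on $r_0$ follow from doubling, the Lipschitz property of $\delta$, and $\delta(x_0)\ge cR$.

Let $\Gamma$ be the John curve of $x$. By connectedness, some chain of balls meeting $\Gamma$ joins a ball containing $x$ to $B_0$; choose a shortest such chain. If $\Gamma(t)\in B_i$, then $ct\le\delta(\Gamma(t))\le2r_i/\eps$, so $d(x,z_i)<t+r_i\le\Lambda r_i$. This proves (b).

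Finally, $\int_{\Lambda B_i}w\,d\mu\lesssim\int_{\frac15B_i}M_1w\,d\mu$ for every $w\ge0$. Part (c) follows by duality, since $M_1$ is bounded on $L^{p/(p-1)}$.
\end{proof}

\section{Pointwise approximation by Lipschitz functions}\label{sec:approx}

The first two lemmas of this section use no Poincar\'e inequality. With Theorem~\ref{thm:kernel} in mind, we state them for an arbitrary doubling measure $\nu$, which also replaces $\mu$ in \eqref{eq:D}. For Theorems~\ref{thm:ball} and~\ref{thm:John}, take $\nu=\mu$. Let
\[
\omega_s(x,t):=\left(\fint_{B(x,t)}|u(x)-u(y)|^s\,d\nu(y)\right)^{1/s}.
\]

\begin{lemma}\label{lem:average}
Let $t_1,\dots,t_N>0$, and let $\pi_1,\dots,\pi_N\ge0$ have sum $1$. Suppose that $u$ is $\nu$-integrable on the $(\max_kt_k)$-neighborhood of a ball $U$. Then there is a Lipschitz function $v$ on $X$ such that, for all $x\in U$ and $\rho>0$,
\[
|u(x)-v(x)|+\rho\Lip v(x)\le C\sum_{k=1}^N\pi_k\max\{1,\rho/t_k\}\,\omega_1(x,t_k).
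\]
The constant $C$ depends only on the doubling constant of $\nu$.
\end{lemma}

\begin{proof}
Set $u=0$ outside the neighborhood in question; this does not affect the claim. For $t>0$ define $\psi(x,y):=(1-2d(x,y)/t)_+$ and
\[
m(x):=\int_X\psi(x,y)\,d\nu(y),\qquad A_t(x):=\frac1{m(x)}\int_X\psi(x,y)u(y)\,d\nu(y).
\]
If $d(x,x')<t/2$, then $\psi(x',\cdot)$ vanishes outside $B(x,t)$, and $m(x')\ge\frac12\nu(B(x',t/4))\gtrsim\nu(B(x,t))$. In particular $|u(x)-A_t(x)|\lesssim\omega_1(x,t)$. Moreover,
\[
A_t(x')-A_t(x)=\frac1{m(x')}\int_X\big(\psi(x',y)-\psi(x,y)\big)\big(u(y)-A_t(x)\big)\,d\nu(y),
\]
and so
\[
|A_t(x')-A_t(x)|\lesssim\frac{d(x,x')}t\fint_{B(x,t)}|u-A_t(x)|\,d\nu\lesssim\frac{d(x,x')}t\,\omega_1(x,t).
\]
Since $u$ is integrable and has bounded support, both $A_t(x)$ and the average in the middle are bounded in $x$. Thus $A_t$ is Lipschitz, and $t\Lip A_t\lesssim\omega_1(\cdot,t)$. Take $v:=\sum_k\pi_kA_{t_k}$.
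\end{proof}

For the fractional kernel we give equal weight to $N:=\lceil1/(1-\theta)\rceil$ consecutive scales. Set
\begin{equation}\label{eq:W}
W_s(x,\rho):=\left(\frac1N\sum_{k=1}^N(2^{-k}\rho)^{-\theta s}\omega_s(x,2^{-k}\rho)^s\right)^{1/s}.
\end{equation}
This is the $L^s$ norm of $(k,y)\mapsto(2^{-k}\rho)^{-\theta}|u(x)-u(y)|$ with respect to a probability measure that does not depend on $s$. Only points $y\in B(x,\rho/2)$ are involved.

\begin{lemma}\label{lem:window}
Let $0<s<\infty$ and $0<\theta<1$.
\begin{enumerate}
\item[(i)] If $d(x,y)\le t$, then $|u(x)-u(y)|\lesssim\omega_s(x,2t)+\omega_s(y,2t)$.
\item[(ii)] We have $\omega_s(x,\rho)\le\rho^\theta D^\theta_su(x;B(x,\rho))$. If $\theta\ge1/2$, then
\begin{equation}\label{eq:sum}
\sum_{k=0}^\infty(2^{-k}\rho)^{-\theta s}\omega_s(x,2^{-k}\rho)^s\lesssim D^\theta_su(x;B(x,\rho))^s,
\end{equation}
and hence $W_s(x,\rho)\lesssim(1-\theta)^{1/s}D^\theta_su(x;B(x,\rho))$.
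\item[(iii)] If $u$ is $\nu$-integrable on the $\rho$-neighborhood of a ball $U$, then some Lipschitz function $v$ on $X$ satisfies $|u-v|+\rho\Lip v\lesssim\rho^\theta W_1(\cdot,\rho)$ on $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), average the inequality $|u(x)-u(y)|^s\le2^s(|u(x)-u(z)|^s+|u(y)-u(z)|^s)$ over $z\in B(x,t)\subset B(y,2t)$, and use doubling.

For (ii), note that $\nu(B(x,t))\ge\nu(B(x,d(x,y)))$ when $y\in B(x,t)$. This gives the first claim. It also gives \eqref{eq:sum}, because for $\theta\ge1/2$,
\[
\sum_{k:\,2^{-k}\rho>d(x,y)}(2^{-k}\rho)^{-\theta s}\le\frac{d(x,y)^{-\theta s}}{1-2^{-s/2}} .
\]

For (iii), apply Lemma~\ref{lem:average} with $t_k=2^{-k}\rho$ and $\pi_k=1/N$. Since $N(1-\theta)\le2$, we have $\rho/t_k=2^{k(1-\theta)}\rho^\theta t_k^{-\theta}\le4\rho^\theta t_k^{-\theta}$ for $1\le k\le N$.
\end{proof}

We next combine approximations of this kind with the Poincar\'e inequality. A \emph{modulus} is a nondecreasing function $\phi:(0,\infty)\to(0,\infty)$ such that $\phi(t)/t$ is nonincreasing. The main example is $\phi(t)=t^\theta$. No constant below depends on $\phi$.

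\begin{definition}
Let $\phi$ be a modulus. A function $h\ge0$ is a \emph{$\phi$-majorant} of $u$ on a ball $U$ up to scale $r$ if for each $0<\rho\le r$ there is a Lipschitz function $v_\rho$ on $X$ with
\[
|u-v_\rho|+\rho\Lip v_\rho\le\phi(\rho)h\qquad\text{everywhere in }U.
\]
\end{definition}

\begin{lemma}\label{lem:majorant}
Let $(X,d,\mu)$ be doubling and support a $(1,p)$-Poincar\'e inequality.
\begin{enumerate}
\item[(i)] Let $p>1$ and $r=d(x,y)>0$. If $h$ is a $\phi$-majorant of $u$ on $B(x,\lambda r)$ up to scale $r$, then
\[
|u(x)-u(y)|\lesssim\phi(r)\big(M_{p_0}h(x)+M_{p_0}h(y)\big).
\]
\item[(ii)] Let $p=1$, and let $B$ be a ball of radius $r$. If $h\in L^1(\lambda B)$ is a $\phi$-majorant of $u$ on $\lambda B$ up to scale $r$, then $u\in L^1(B)$ and, rearranging on $B$,
\[
\int_0^1\frac{(u-u_B)^*(t)}{\phi(rt^{1/Q})}\,dt\lesssim\fint_{\lambda B}h\,d\mu .
\]
\end{enumerate}
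\end{lemma}

\begin{proof}
For (i), write $u=(u-v_r)+v_r$ and apply (P2) to $v_r$.

For (ii), the same decomposition shows that $u\in L^1(B)$. Subtracting a constant from $u$ and from every $v_\rho$, we may assume that $u_B=0$. By \eqref{eq:PI},
\begin{equation}\label{eq:L1}
\fint_B|u|\,d\mu\le2\fint_B|u-v_r|\,d\mu+\fint_B|v_r-(v_r)_B|\,d\mu\lesssim\phi(r)\fint_{\lambda B}h\,d\mu .
\end{equation}
Let $\rho_j:=2^{-j}r$, and define
\[
H_J:=\max_{0\le j\le J}\frac{\rho_j}{\phi(\rho_j)}|v_{\rho_j}|,\qquad H:=\sup_JH_J .
\]
Each $H_J$ is Lipschitz. The pointwise Lipschitz constant of a finite maximum is at most the maximum of the pointwise Lipschitz constants, and $\rho/\phi(\rho)$ is nondecreasing. Hence, on $\lambda B$,
\[
\Lip H_J\le h\qquad\text{and}\qquad H_J\le\frac r{\phi(r)}|u|+rh .
\]
Lemma~\ref{lem:Lorentz}, \eqref{eq:L1} and monotone convergence now give
\begin{equation}\label{eq:H}
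\int_0^1H^*(t)t^{-1/Q}\,dt\lesssim r\fint_{\lambda B}h\,d\mu .
\end{equation}
On the other hand, $|u|\le\phi(\rho_j)(H/\rho_j+h)$ on $B$ for every $j$. Given $0<t<1$, choose $j$ with $\rho_j\le rt^{1/Q}<2\rho_j$. Then
\[
\frac{u^*(t)}{\phi(rt^{1/Q})}\le\frac{2H^*(t/2)}{rt^{1/Q}}+h^*(t/2).
\]
Integrating in $t$ and using \eqref{eq:H} proves (ii).
\end{proof}

\section{Fractional Sobolev--Poincar\'e inequality}\label{sec:main}

In this section we prove Theorems~\ref{thm:John} and~\ref{thm:ball}. We fix a $(c,R)$-John domain $\Om$, on which all norms and rearrangements are taken.

Let $\phi$ be a modulus and $0<\eta\le1$. We call $g:\Om\to[0,\infty]$ a \emph{$(\phi,\eta)$-gradient} of $u$ if
\[
|u(x)-u(y)|\le\phi(d(x,y))\big(g(x)+g(y)\big)\qquad\text{for }x,y\in\Om\text{ with }0<d(x,y)\le\eta\delta(x).
\]
Such a gradient controls the rearrangement of $u$ without any Poincar\'e inequality.

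\begin{proposition}\label{prop:gradient}
Let $\mu$ be doubling and $1\le p<\infty$. If $g\in L^p(\Om)$ is a $(\phi,\eta)$-gradient of $u$, then $u\in L^p(\Om)$, and $f=u-u_\Om$ satisfies
\[
\sum_{j=0}^\infty2^{-j}\left(\frac{\Delta_jf}{\phi(2^{-j/Q}R)}\right)^p\le C\|g\|_p^p,
\]
where $C$ depends only on $p,c,\eta,Q,C_Q$ and $C_\mu$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:Whitney} with $\eps=\eta/100$, and put $b_i:=\fint_{5B_i}g\,d\mu$. The gradient inequality applies to any two points of $5B_i$. Hence $u\in L^p(5B_i)$, and
\begin{equation}\label{eq:links}
|u-u_{B_i}|\lesssim\phi(r_i)(g+b_i)\ \text{ on }B_i,\qquad|u_{B_i}-u_{B_j}|\lesssim\phi(r_i)b_i\ \text{ if }B_i\cap B_j\ne\varnothing .
\end{equation}
Let $F:=g+\sum_ib_i\chi_{\Lambda B_i}$. Parts (a) and (c) of Lemma~\ref{lem:Whitney} give $\|F\|_p\lesssim\|g\|_p$. Summing \eqref{eq:links} along the chains of part (b), we get $|u-u_{B_0}|\lesssim\phi(R)F$ on $\Om$. Thus $u\in L^p(\Om)$ and
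\begin{equation}\label{eq:Lp}
\|f\|_p\lesssim\phi(R)\|g\|_p .
\end{equation}

\noindent{\it Claim:} For every $x\in\Om$ and $0<\rho\le r_0$, there is a ball $B\subset\Om$ of radius at least $\rho$ such that
\[
|u(x)-u(y)|\lesssim\phi(\rho)\big(F(x)+F(y)\big)\qquad\text{for all }y\in B.
\]

\noindent{\it Proof of claim:} Consider the chain of $x$. If $r_{i_0}\ge\rho$, take $B=B(x,\rho)\subset2B_{i_0}$. Otherwise, let $B$ be the first ball of the chain whose radius is at least $\rho$. This ball and all earlier ones have radii at most $2\rho$, and the claim follows by summing \eqref{eq:links} along this part of the chain.
\medskip

Let $t=2^{-j}$ and $\rho=C_1Rt^{1/Q}$, where $C_1:=2(2C_Q)^{1/Q}$. Suppose first that $\rho\le r_0$. By \eqref{eq:levels}, there is a point $x\in\Om$ with
\[
|f(x)|\ge f^*(t/2)\qquad\text{and}\qquad F(x)\le F^*(t/4).
\]
By \eqref{eq:Q} and $\Om\subset B(x_0,2R)$, the ball $B$ given by the claim has $\mu(B)\ge2t\mu(\Om)$. So, by \eqref{eq:levels} again, it contains a point $y$ with $|f(y)|\le f^*(t)$ and $F(y)\le F^*(t/4)$. It follows that
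\[
\Delta_jf\le|u(x)-u(y)|\lesssim\phi(2^{-j/Q}R)F^*(2^{-j-2}).
\]
Since $\sum_j2^{-j}F^*(2^{-j-2})^p\lesssim\|F\|_p^p$, these indices contribute at most $C\|g\|_p^p$.

If $\rho>r_0$, then $j$ is bounded by a constant. In this case $\Delta_jf\le f^*(t/2)\lesssim\|f\|_p$ and $\phi(R)\lesssim\phi(2^{-j/Q}R)$, so \eqref{eq:Lp} handles the remaining terms.
\end{proof}

From now on we assume the hypotheses of Theorem~\ref{thm:John}, and we set
\[
\phi(t):=t^\theta,\qquad\eta:=\frac\kappa{32\lambda},\qquad D(x):=D^\theta_su\big(x;B(x,\kappa\delta(x))\big).
\]
If $d(x,y)\le\eta\delta(x)$, then $2d(x,y)\le\kappa\min\{\delta(x),\delta(y)\}$. Thus parts (i) and (ii) of Lemma~\ref{lem:window} show that
\begin{equation}\label{eq:trivial}
CD\text{ is a }(\phi,\eta)\text{-gradient of }u.
\end{equation}
In particular, $u\in L^p(\Om)$ by Proposition~\ref{prop:gradient}. To obtain the factor $(1-\theta)^\gamma$, we replace $D$ by
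\[
h(z):=\sup_{0<\rho\le2\eta\delta(z)}W_1(z,\rho),\qquad z\in\Om.
\]
This function is Borel, since $W_1$ is left-continuous in $\rho$. If $r\le\eta\delta(x)$, then $r\le2\eta\delta(z)$ for all $z\in B(x,\lambda r)$, and $B(x,(\lambda+1)r)\subset\Om$. Hence Lemma~\ref{lem:window}(iii) shows that
\begin{equation}\label{eq:hmaj}
Ch\text{ is a $\phi$-majorant of $u$ on $B(x,\lambda r)$ up to scale $r$, whenever }0<r\le\eta\delta(x).
\end{equation}
By Lemma~\ref{lem:majorant}(i), it follows that
\begin{equation}\label{eq:hgrad}
CM_{p_0}h\text{ is a $(\phi,\eta)$-gradient of $u$ if }p>1.
\end{equation}

\begin{lemma}\label{lem:gain}
If $\theta\ge1/2$, then $\|h\|_p\lesssim(1-\theta)^\gamma\|D\|_p$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:window}(ii),
\begin{equation}\label{eq:Ws}
W_s(z,\rho)\lesssim(1-\theta)^{1/s}D(z)\qquad\text{for }\rho\le2\eta\delta(z).
\end{equation}

\noindent{\it Case 1: $s\ge1$.} Then $W_1\le W_s$, and so $h\lesssim(1-\theta)^{1/s}D$ pointwise.
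\medskip

\noindent{\it Case 2: $s<1<p$.} Put $p_1:=(1+p)/2$, and define $\alpha\in(0,1)$ by $1=\alpha/s+(1-\alpha)/p_1$. By H\"older's inequality, $W_1\le W_s^\alpha W_{p_1}^{1-\alpha}$.

Let $g\in L^p(\Om)$ be any $(\phi,\eta)$-gradient of $u$. For $\rho\le2\eta\delta(z)$, the quantity $W_{p_1}(z,\rho)$ involves only points of $B(z,\eta\delta(z))$. Therefore $W_{p_1}(z,\rho)\le M_{p_1}g(z)$. Together with \eqref{eq:Ws}, this gives
\[
h\lesssim\big((1-\theta)^{1/s}D\big)^\alpha(M_{p_1}g)^{1-\alpha}\qquad\text{a.e.\ in }\Om .
\]
By H\"older's inequality and the maximal theorem,
\begin{equation}\label{eq:absorb}
\|h\|_p\lesssim\big((1-\theta)^{1/s}\|D\|_p\big)^\alpha\|g\|_p^{1-\alpha}.
\end{equation}
We use \eqref{eq:absorb} twice. With the gradient \eqref{eq:trivial}, it shows that $\|h\|_p<\infty$. The gradient \eqref{eq:hgrad} then satisfies $\|g\|_p\lesssim\|h\|_p<\infty$. Inserting it into \eqref{eq:absorb} and absorbing $\|h\|_p^{1-\alpha}$ on the left proves the lemma in this case.
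\medskip

\noindent{\it Case 3: $s<1=p$.} Round each radius in \eqref{eq:W} up to the nearest power of $2$. Distinct radii give distinct powers, so by doubling
\[
h(z)\lesssim(1-\theta)\sum_{l\in\Z:\,2^l\le2\eta\delta(z)}2^{-l\theta}\omega_1(z,2^l).
\]
Let $t\le2\eta\delta(z)$. Every $y\in B(z,t)$ satisfies $2t\le\kappa\delta(y)$, and Lemma~\ref{lem:window}(i) gives
\[
\omega_1(z,t)\lesssim\omega_s(z,2t)+\fint_{B(z,t)}\omega_s(y,2t)\,d\mu(y).
\]
By Fubini's theorem and doubling, for each $t>0$,
\[
\int_{\{t\le2\eta\delta\}}\omega_1(z,t)\,d\mu(z)\lesssim\int_{\{2t\le\kappa\delta\}}\omega_s(y,2t)\,d\mu(y).
\]
Multiplying by $t^{-\theta}$ and summing over dyadic $t$, we obtain
\[
\int_\Om h\,d\mu\lesssim(1-\theta)\int_\Om\sum_{2^l\le\kappa\delta(y)}2^{-l\theta}\omega_s(y,2^l)\,d\mu(y)\lesssim(1-\theta)\int_\Om D\,d\mu .
\]
The last step uses $\|\cdot\|_{\ell^1}\le\|\cdot\|_{\ell^s}$ and \eqref{eq:sum}.
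\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:John}]
If $\theta<1/2$, then $(1-\theta)^\gamma\ge2^{-\gamma}$, and \eqref{eq:osc} follows from \eqref{eq:trivial} and Proposition~\ref{prop:gradient}. If $\theta\ge1/2$ and $p>1$, it follows from \eqref{eq:hgrad}, Proposition~\ref{prop:gradient} and Lemma~\ref{lem:gain}.

Let $\theta\ge1/2$ and $p=1$. Then $q=Q/(Q-\theta)\le Q/(Q-1)$. Take the cover of Lemma~\ref{lem:Whitney} with $\eps=\eta/100$, and put
\[
m_i:=u_{5B_i},\qquad b_i:=r_i^\theta\fint_{5\lambda B_i}h\,d\mu .
\]
By \eqref{eq:hmaj}, Lemma~\ref{lem:majorant}(ii) applies to $5B_i$. In view of \eqref{eq:q1}, it gives
\[
\|(u-m_i)\chi_{5B_i}\|_{q,1}\lesssim b_i\left(\frac{\mu(B_i)}{\mu(\Om)}\right)^{1/q}\qquad\text{and}\qquad\fint_{5B_i}|u-m_i|\,d\mu\lesssim b_i .
\]
If $B_i$ meets $B_j$, then $B_i\subset5B_i\cap5B_j$, and so $|m_i-m_j|\lesssim b_i+b_j$. Summing along chains, we get
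\[
|u-m_0|\le\sum_i|u-m_i|\chi_{B_i}+C\sum_ib_i\chi_{\Lambda B_i}\qquad\text{on }\Om .
\]
By \eqref{eq:Q}, $r_i^\theta\lesssim R^\theta(\mu(B_i)/\mu(\Om))^{1-1/q}$. The triangle inequality for $\|\cdot\|_{q,1}$, the bounded overlap of the balls $5\lambda B_i$, and Lemma~\ref{lem:gain} therefore yield
\[
\|u-m_0\|_{q,1}\lesssim\sum_ib_i\left(\frac{\mu(B_i)}{\mu(\Om)}\right)^{1/q}\lesssim\frac{R^\theta}{\mu(\Om)}\sum_i\int_{5\lambda B_i}h\,d\mu\lesssim K .
\]
Since $|u_\Om-m_0|\le\|u-m_0\|_{q,1}$ and $\|1\|_{q,1}=q$, also $\|f\|_{q,1}\lesssim K$. This implies \eqref{eq:osc}, because $\Delta_jf\le f^*(2^{-j-1})$.

It remains to deduce (i)--(iii). Let $\beta:=1/p-\theta/Q$ and $e_j:=2^{-j\beta}\Delta_jf$. Then \eqref{eq:osc} says that $\|e\|_{\ell^p}\lesssim K$. As $f^*(1)=0$,
\begin{equation}\label{eq:conv}
y_j:=2^{-j\beta}f^*(2^{-j-1})=\sum_{i=0}^j2^{-(j-i)\beta}e_i .
\end{equation}
In case (i), $\beta=1/q$, and we have $\|f\|_q\le\|y\|_{\ell^q}$ and $\|f\|_{q,p}\lesssim\|y\|_{\ell^p}$. For $b\ge1$, the sequence $(2^{-k/q})_{k\ge0}$ has $\ell^b$ norm at most $(2q)^{1/b}$. Young's inequality with $b=1$ gives the Lorentz bound. With $1/b=1-1/p+1/q$ it gives the Lebesgue bound, since $q^{1/q}\le2$.

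In case (ii), $\beta=0$, and H\"older's inequality gives $f^*(2^{-j-1})\lesssim(j+1)^{1-1/p}K$. This implies the exponential estimate. In case (iii), $-1<\beta<0$, and H\"older's inequality gives $f^*(2^{-j-1})\le\sum_{i\ge0}2^{i\beta}e_i\lesssim|\beta|^{1/p-1}K$ for every $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
If $X$ is geodesic, apply Theorem~\ref{thm:John}(i) with $\Om=B$ and $\kappa=1$.

In general we may replace $X$ by its completion, as explained in Section~\ref{sec:PI}. With $\tilde d$ and $L$ as in (P1), let $\Om$ be the $\tilde d$-ball of radius $Lr$ concentric with $B$. Then $B\subset\Om\subset LB$, and $\Om$ is a $(1/L,Lr)$-John domain in $(X,d)$. By doubling,
\[
\left(\fint_B|u-u_B|^q\,d\mu\right)^{1/q}\le2\left(\frac{\mu(\Om)}{\mu(B)}\right)^{1/q}\|u-u_\Om\|_q\lesssim\|u-u_\Om\|_q .
\]
Theorem~\ref{thm:John}(i) now gives the result with $\tau=L$.
\end{proof}

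\section{Equivalence with the Poincar\'e inequality, and sharpness}\label{sec:converse}

When $\gamma=1/s$, we prove the converse by testing with Lipschitz functions, as in \cite[Section~5]{KLLZ}. When $s<1=p$, that test loses too much, and we test with their level sets instead.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Fix a ball $B$ of radius $r$ and a Lipschitz function $v$, which we may assume to be bounded. For $k\ge0$, let
\[
t_k:=2^{1-k}\tau r,\qquad L_k(x):=\sup_{0<d(x,y)<t_k}\frac{|v(x)-v(y)|}{d(x,y)},
\]
with $\sup\varnothing=0$. Then $L_k$ decreases to $\Lip v$. For $a>0$, set
\[
S_{a,\theta}(x):=\Big((1-\theta)\sum_{k\ge0}t_k^{(1-\theta)a}L_k(x)^a\Big)^{1/a}.
\]
These functions are bounded uniformly in $x$ and $\theta$. As $\theta\to1^-$, they converge pointwise to $(a\log2)^{-1/a}\Lip v$. We may assume that $\theta=\theta_i\ge1/2$.

Suppose that $\gamma=1/s$. Splitting \eqref{eq:D} into the annuli $t_{k+1}\le d(x,y)<t_k$ and using doubling, we find that $(1-\theta)^{1/s}D^\theta_sv(x;\tau B)\lesssim S_{s,\theta}(x)$ on $\tau B$. By \eqref{eq:hyp} and dominated convergence,
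\begin{equation}\label{eq:limit}
\fint_B|v-v_B|\,d\mu\le C(C_\mu,s)\,Ar\left(\fint_{\tau B}(\Lip v)^p\,d\mu\right)^{1/p}.
\end{equation}

Suppose next that $s<1=p$. For $\sigma\in\R$, let $u_\sigma:=\chi_{\{v>\sigma\}}$. Let $I_k(x,\sigma)$ equal $1$ if $|v(x)-\sigma|\le t_kL_k(x)$, and $0$ otherwise. When $I_k(x,\sigma)=0$, the function $u_\sigma$ is constant on $B(x,t_k)$. The numbers $t_k^{-\theta s}$ grow geometrically, with ratio at least $2^{s/2}$. Hence, for $x\in\tau B$,
\[
D^\theta_su_\sigma(x;\tau B)\lesssim\Big(\sum_kt_k^{-\theta s}I_k(x,\sigma)\Big)^{1/s}\lesssim\sup_kt_k^{-\theta}I_k(x,\sigma)\le\sum_kt_k^{-\theta}I_k(x,\sigma).
\]
Integration in $\sigma$ gives $(1-\theta)\int_\R D^\theta_su_\sigma(x;\tau B)\,d\sigma\lesssim S_{1,\theta}(x)$. We also have $v-v_B=\int_\R(u_\sigma-(u_\sigma)_B)\,d\sigma$. Applying \eqref{eq:hyp} to each $u_\sigma$, we conclude that
\[
\fint_B|v-v_B|\,d\mu\lesssim Ar^\theta\fint_{\tau B}S_{1,\theta}\,d\mu ,
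\]
and \eqref{eq:limit} follows again.

If \eqref{eq:hyp} held with $A_i\to0$, the same argument would give \eqref{eq:limit} with $A=0$. Every Lipschitz function would then be constant, which is impossible when $X$ has two points.
\end{proof}

The exponent $q=Qp/(Q-\theta p)$ is unbounded only if $p\ge Q$. In that range, the familiar truncated logarithm shows that the dependence on $q$ is optimal. The case $p=Q$, where $q\to\infty$ and $\theta\to1$ together, is included.

\begin{proposition}\label{prop:sharp}
Let $\Om$ be the unit ball of $\R^n$ with Lebesgue measure, and let $p\ge Q=n\ge2$ and $0<s<\infty$. For every $\theta$ with $n/(2p)\le\theta<n/p$, there is a function $u$ such that, in the notation of Theorem~\ref{thm:John},
\[
K\lesssim q^{1/p},\qquad\|f\|_q\gtrsim q,\qquad\|f\|_{q,p}\gtrsim q^{1+1/p},
\]
with constants depending only on $n$, $p$ and $s$. The first bound holds even if the inner integral in $K$ is taken over $\R^n$.
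\end{proposition}

\begin{proof}
Here $q\ge2p\ge4$ and $\gamma=1/s$. Let $\ell(x):=\max\{|x|,e^{-q}\}$ and $u:=-\log\ell$. If $|x-y|<\ell(x)/2$, then $|u(x)-u(y)|\le2|x-y|/\ell(x)$. For the remaining $y$, we use $|u(x)-u(y)|\le|\log(|y|/\ell(x))|$. Rescaling by $\ell(x)$, and using $|x|\le\ell(x)$ and $\theta\ge n/(2p)$, we get
\[
D^\theta_su(x;\R^n)\lesssim(1-\theta)^{-1/s}\ell(x)^{-\theta}.
\]
Hence $K^p\lesssim\int_\Om\ell^{-n}\,dx\lesssim q$.

On the other hand, $0\le u_\Om\le1$. Thus $f\ge q/4$ on $B(0,e^{-q/2})$, which has relative measure $e^{-nq/2}$. Therefore $\|f\|_q\ge e^{-n/2}q/4$ and $\|f\|_{q,p}\ge e^{-n/2}(q/p)^{1/p}q/4$.
\end{proof}

\begin{remark}\label{rem:p<1}
The restriction $p\ge1$ is necessary. On $X=[-1,1]$, the function $u=\chi_{(0,1]}$ satisfies $D^\theta_su(x;X)\lesssim|x|^{-\theta}\le|x|^{-1}$ for $\theta\ge1/2$. For $0<p<1$, the $L^p$ quasinorm of $D^\theta_su$ therefore stays bounded as $\theta\to1$. No inequality of the form \eqref{eq:hyp} can then hold with a factor tending to zero.
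\end{remark}

\section{Weights and general kernels}\label{sec:kernel}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
(a) Define $D$, $\omega_s$ and $W_s$ using $\nu$. Lemmas~\ref{lem:average} and~\ref{lem:window} involve only $\nu$ and hold at every point. Lemma~\ref{lem:majorant} and Proposition~\ref{prop:gradient} involve only $\mu$. In Lemma~\ref{lem:gain} only Case~1 occurs, and it is pointwise.

It remains to check the $\nu$-integrability of $u$ on $B(x,(\lambda+1)r)$, which is needed for \eqref{eq:hmaj}. Since $D$ is finite $\mu$-a.e., there are points $x'$ arbitrarily close to $x$ with $D(x')<\infty$. As $s\ge1$, Lemma~\ref{lem:window}(ii) shows that $u$ is $\nu$-integrable on $B(x',\kappa\delta(x'))$. For $x'$ close to $x$, this ball contains $B(x,(\lambda+1)r)$, because $(\lambda+1)r\le\kappa\delta(x)/16$. The rest of Section~\ref{sec:main} is unchanged.

(b) The function $\Psi$ is nonincreasing and $\rho\Psi(\rho)$ is nondecreasing, so $\phi:=1/\Psi$ is a modulus. Given $\rho>0$, let $\xi_k:=\min\{1,2^k/\rho\}$, and choose a finite set $J\subset\Z$ with
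\[
S:=\sum_{k\in J}a_k\xi_k^s\ge\tfrac12\Psi(\rho)^s .
\]
Apply Lemma~\ref{lem:average} on any ball, with $t_k=2^k$ and $\pi_k=a_k\xi_k^s/S$ for $k\in J$. By Jensen's inequality,
\[
|u-v|+\rho\Lip v\lesssim\sum_{k\in J}\pi_k\frac{\omega_1(\cdot,2^k)}{\xi_k}\le\Big(\frac1S\sum_{k\in J}a_k\omega_s(\cdot,2^k)^s\Big)^{1/s}\le2\phi(\rho)G .
\]
Thus $CG$ is a $\phi$-majorant of $u$ on every ball and up to every scale. Let $\tau:=2\lambda$.

If $p>1$, Lemma~\ref{lem:majorant}(i) shows that $CM_{p_0}(G\chi_{B(x_0,\tau R)})$ is a $(\phi,1)$-gradient of $u$ in $\Om$. The claim follows from Proposition~\ref{prop:gradient} and the maximal theorem.

If $p=1$, apply Lemma~\ref{lem:majorant}(ii) to $B=B(x_0,2R)$. This ball contains $\Om$ and has comparable measure. Rearranging on $\Om$, we obtain
\[
\int_0^1\Psi(Rt^{1/Q})(u-u_B)^*(t)\,dt\lesssim\fint_{B(x_0,\tau R)}G\,d\mu .
\]
The left-hand side dominates $\Psi(R)|u_\Om-u_B|$. Also, $\int_0^1\Psi(Rt^{1/Q})\,dt\le\Psi(R)\int_0^1t^{-1/Q}\,dt\lesssim\Psi(R)$. We may therefore replace $u_B$ by $u_\Om$. The claim follows, since $\Delta_j(u-u_\Om)\le(u-u_\Om)^*(t)$ for $t\le2^{-j-1}$.
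\end{proof}

\begin{remark}\label{rem:MS}
Let $X$ be unbounded, and take $\nu=\mu$ and $a_k=2^{-k\theta s}$ in Theorem~\ref{thm:kernel}(b). Summing two geometric series gives
\[
\Psi(\rho)^s\gtrsim\frac{\rho^{-\theta s}}{\theta(1-\theta)} .
\]
The completion of $X$ is connected by (P1). Hence there is $\sigma>0$ such that $\mu(B(x,t))\gtrsim(t/r)^\sigma\mu(B(x,r))$ for all $t\ge r$ \cite[Corollary~3.8]{BB}. Summing the kernel over $2^k>d(x,y)$, we get $G\lesssim D^\theta_su(\cdot\,;X)$ uniformly in $\theta$. For $s\ge1$, estimate \eqref{eq:osc} and its consequences (i)--(iii) therefore also hold with
\[
K=\big(\theta(1-\theta)\big)^{1/s}R^\theta\left(\fint_{B(x_0,\tau R)}D^\theta_su(x;X)^p\,d\mu(x)\right)^{1/p}.
\]
\end{remark}

\begin{thebibliography}{99}

\bibitem{BB} A. Bj\"orn and J. Bj\"orn, \emph{Nonlinear Potential Theory on Metric Spaces}, EMS Tracts in Mathematics 17, 2011.

\bibitem{Bo} B. Bojarski, Remarks on Sobolev imbedding inequalities, in \emph{Complex Analysis, Joensuu 1987}, Lecture Notes in Math. 1351, Springer, 1988.

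\bibitem{BBM} J. Bourgain, H. Brezis and P. Mironescu, Limiting embedding theorems for $W^{s,p}$ when $s\uparrow1$ and applications, \emph{J. Anal. Math.} 87 (2002).

\bibitem{CDM} M. E. Cejas, I. Drelichman and J. C. Mart\'inez-Perales, Improved fractional Poincar\'e type inequalities on John domains, \emph{Ark. Mat.} 57 (2019).

\bibitem{DHYYZ} F. Dai, T. P. Hyt\"onen, D. Yang, W. Yuan and Y. Zhao, Sharp nonlocal Poincar\'e inequalities and liminf lower bounds for Sobolev and BV energies on metric measure spaces, arXiv:2610.40743.

\bibitem{DLTYY} O. Dom\'inguez, Y. Li, S. Tikhonov, D. Yang and W. Yuan, A unified approach to self-improving property via $K$-functionals, arXiv:2309.02597.

\bibitem{DLV} B. Dyda, J. Lehrb\"ack and A. V. V\"ah\"akangas, Fractional Poincar\'e and localized Hardy inequalities on metric spaces, \emph{Adv. Calc. Var.} 16 (2023).

\bibitem{GKS} A. Gogatishvili, P. Koskela and N. Shanmugalingam, Interpolation properties of Besov spaces defined on metric spaces, \emph{Math. Nachr.} 283 (2010).

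\bibitem{Ha} P. Haj\l asz, Sobolev spaces on an arbitrary metric space, \emph{Potential Anal.} 5 (1996).

\bibitem{HK} P. Haj\l asz and P. Koskela, Sobolev met Poincar\'e, \emph{Mem. Amer. Math. Soc.} 145 (2000), no.~688.

\bibitem{He} L. I. Hedberg, On certain convolution inequalities, \emph{Proc. Amer. Math. Soc.} 36 (1972).

\bibitem{HT} T. Heikkinen and H. Tuominen, Smoothing properties of the discrete fractional maximal operator on Besov and Triebel--Lizorkin spaces, \emph{Publ. Mat.} 58 (2014).

\bibitem{HKST} J. Heinonen, P. Koskela, N. Shanmugalingam and J. T. Tyson, \emph{Sobolev Spaces on Metric Measure Spaces}, Cambridge University Press, 2015.

\bibitem{HLYY} P. Hu, Y. Li, D. Yang and W. Yuan, A sharp localized weighted inequality related to Gagliardo and Sobolev seminorms and its applications, arXiv:2601.09094.

\bibitem{HLLW} M. Huang, P. Lahti, J. Li and Z. Wang, Boxing inequalities for relative fractional perimeter and fractional Poincar\'e-type inequalities on John domains with the BBM factor, arXiv:2604.21506.

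\bibitem{KMX} G. E. Karadzhov, M. Milman and J. Xiao, Limits of higher-order Besov spaces and sharp reiteration theorems, \emph{J. Funct. Anal.} 221 (2005).

\bibitem{KZ} S. Keith and X. Zhong, The Poincar\'e inequality is an open ended condition, \emph{Ann. of Math.} 167 (2008).

\bibitem{KS} J. Kinnunen and E. Saksman, Regularity of the fractional maximal function, \emph{Bull. London Math. Soc.} 35 (2003).

\bibitem{KLLZ} J. Kline, P. Lahti, J. Li and X. Zhou, Geometric inequalities related to fractional perimeter: fractional Poincar\'e, isoperimetric, and boxing inequalities in metric measure spaces, arXiv:2511.04187.

\bibitem{KL} V. I. Kolyada and A. K. Lerner, On limiting embeddings of Besov spaces, \emph{Studia Math.} 171 (2005).

\bibitem{LW} E. Lorist and C. Wagenaar, The two-weight fractional Poincar\'e--Sobolev sandwich, arXiv:2604.08416.

\bibitem{MM} J. Mart\'in and M. Milman, Fractional Sobolev inequalities: symmetrization, isoperimetry and interpolation, \emph{Ast\'erisque} 366 (2014).

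\bibitem{MS} V. Maz'ya and T. Shaposhnikova, On the Bourgain, Brezis, and Mironescu theorem concerning limiting embeddings of fractional Sobolev spaces, \emph{J. Funct. Anal.} 195 (2002).

\bibitem{Mi} M. Milman, Notes on limits of Sobolev spaces and the continuity of interpolation scales, \emph{Trans. Amer. Math. Soc.} 357 (2005).

\bibitem{MPW} K. Myyryl\"ainen, C. P\'erez and J. Weigt, Weighted fractional Poincar\'e inequalities via isoperimetric inequalities, \emph{Calc. Var. Partial Differential Equations} 63 (2024).

\bibitem{Po} A. C. Ponce, An estimate in the spirit of Poincar\'e's inequality, \emph{J. Eur. Math. Soc.} 6 (2004).

\end{thebibliography}

\end{document}
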